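\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\zz}{\mathcal{Z}}

\begin{document}

\title{Factorizable tensor categories without simple projective objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, a factorizable finite tensor category is known to have a simple projective object if it is pivotal or if its Frobenius--Perron dimension has odd norm. We show that this fails in general. The counterexamples are the Drinfeld double of a Hopf algebra of dimension 128 and a factorizable category of Frobenius--Perron dimension 32. For a large family of pointed Hopf algebras, we prove that the double has a simple projective module if and only if it is pivotal. For bosonized quantum linear spaces, we prove that the dimensions of the counterexamples are exactly the multiples of 128.
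\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
The Steinberg module of a small quantum group is both simple and projective. Cohen and Westreich \cite{CW} discovered that such a module exists for reasons independent of Lie theory: every factorizable ribbon Hopf algebra in characteristic zero has one. Using modified traces, Gainutdinov and Runkel \cite{GR} extended this to all factorizable finite tensor categories which are pivotal. Their theorem applies in particular to the modular categories used in non-semisimple quantum topology.

More recently, simple projective objects have become a tool in classification problems. Etingof, Gelaki, Nikshych, and Ostrik \cite{EGNO2} use them to prove that finite tensor categories of prime Frobenius--Perron dimension are semisimple. In such problems the factorizable category is a Drinfeld center, and no pivotal structure is given in advance. They therefore prove an existence theorem in which pivotality is replaced by the assumption that the Frobenius--Perron dimension has odd norm. These theorems leave the following question:
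\begin{center}
\emph{Does every factorizable finite tensor category in characteristic zero have a simple projective object?}
\end{center}
The purpose of this paper is to answer it. The answer is negative, even for Drinfeld doubles of Hopf algebras.

We proceed in three steps. First, we consider graded pointed Hopf algebras $H$ with abelian group of grouplike elements. A simple projective module over the double $D(H)$ has a weight, and each skew-primitive generator of $H$ constrains this weight. Under a condition on the orders of the generators, which we call tightness, the constraints say exactly that the weight defines a pivotal structure. Pivotality is then necessary as well as sufficient (Theorem~\ref{T:tight}). We exhibit a tight Hopf algebra of dimension 128 for which the constraints are incompatible, so that its double has no simple projective module (Theorem~\ref{T:main}). It follows that the least complexity of a simple module over a Drinfeld double can be arbitrarily large (Corollary~\ref{C:complexity}).

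Second, we remove the tightness assumption for bosonized quantum linear spaces. The obstruction is then concentrated at the prime 2, in agreement with \cite{EGNO2}. We show that there is a counterexample of dimension $n$ in this family if and only if $128$ divides $n$ (Theorem~\ref{T:128}).

Third, we show that much smaller examples exist if no fiber functor is required. From the double of the Taft algebra of dimension 16, we construct a factorizable category of Frobenius--Perron dimension 32 without simple projective objects (Theorem~\ref{T:32}). We do not know whether 128 and 32 are the smallest possible values among all Hopf algebras and all factorizable categories, respectively.

Our methods are elementary and build on two lines of earlier work. Highest weight theory for doubles of pointed Hopf algebras is developed in \cite{RS,HY,V}. The singular vectors we use are the usual ones of that theory, and we recompute them for completeness. The relation between pivotal elements of $D(H)$ and pairs in involution of $H$ goes back to Kauffman and Radford \cite{KR}. Halbig and Kr\"ahmer \cite{HK,H} found quantum planes with no such pair, and the idea of obstructing pivotality by a relation among the weights of the generators comes from their work. The failure of pivotality alone does not rule out simple projective modules (Example~\ref{E:plane}). What is needed is a relation which survives in the tight case, and ours involves three generators.

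\medskip
In all that follows, $\kk$ is an algebraically closed field of characteristic zero and $\mathbf{i}\in\kk$ is a square root of $-1$. Hopf algebras and modules are finite dimensional.

\section{Factorizable categories}\label{S:prelim}
This section fixes our conventions and states the known existence theorems.

\subsection{Centralizers}\label{SS:centralizers}
Our reference for finite tensor categories is \cite{EGNO1}. Let $\zz$ be a braided finite tensor category with braiding $c$. Two objects $X,Y$ \emph{centralize} each other if their \emph{monodromy} $c_{Y,X}c_{X,Y}$ is the identity. A \emph{tensor subcategory} is a full subcategory containing the unit and closed under direct sums, subquotients, monoidal products, and duals. The \emph{centralizer} $\pp'$ of a tensor subcategory $\pp$ consists of the objects centralizing all objects of $\pp$. The \emph{M\"uger center} of $\zz$ is $\zz'$.

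By \cite[Theorem 1.1]{Sh}, the category $\zz$ is \emph{factorizable} if and only if its M\"uger center is trivial. In this case, by \cite[Section 4]{Sh}, every tensor subcategory $\pp$ satisfies
\begin{equation}\label{E:centralizer}
\pp''=\pp \quad\text{and}\quad \FPdim(\pp)\FPdim(\pp')=\FPdim(\zz).
\end{equation}

\subsection{Yetter--Drinfeld modules}\label{SS:YD}
Let $H$ be a Hopf algebra with antipode $S$. A \emph{Yetter--Drinfeld module} over $H$ is a left $H$-module $M$ with a left coaction $\delta(m)=m_{(-1)}\otimes m_{(0)}$ such that
\begin{equation}\label{E:YD}
\delta(hm)=h_{(1)}m_{(-1)}S(h_{(3)})\otimes h_{(2)}m_{(0)}
\end{equation}
for all $h\in H$ and $m\in M$. These modules form a factorizable finite tensor category $\YD(H)$ of Frobenius--Perron dimension $(\dim H)^2$, with braiding $m\otimes n\mapsto m_{(-1)}n\otimes m_{(0)}$. It is equivalent to the category of modules over the Drinfeld double $D(H)$, compatibly with the forgetful functors to $H$-modules. Since $D(H)$ is free over $H$, a projective object of $\YD(H)$ is projective as an $H$-module.

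A Hopf algebra is \emph{pivotal} if the square of its antipode is the conjugation by a grouplike element. Its category of modules is then pivotal.

\subsection{Existence of simple projective objects}
The following are \cite[Theorem 1.2]{GR} and \cite[Theorem B]{EGNO2}, respectively.

\begin{theorem}\label{T:GR}
Every factorizable pivotal finite tensor category over $\kk$ has a simple projective object.
\end{theorem}

\begin{theorem}\label{T:EGNO}
Every braided finite tensor category over $\kk$ whose Frobenius--Perron dimension has odd norm has a simple projective object.
\end{theorem}

Only Theorem~\ref{T:GR} is used in our proofs.

\section{Doubles of pointed Hopf algebras}\label{S:pointed}
Throughout this section, $\Gamma$ is a finite abelian group with character group $\widehat\Gamma$. We attach weights to simple projective Yetter--Drinfeld modules and deduce our main counterexample.

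\subsection{Weights}
A \emph{weight} is an element of the group $A=\Gamma\times\widehat\Gamma$. For weights $(\gamma,\eta)$ and $(g,\chi)$, set
$$
Q(\gamma,\eta)=\eta(\gamma)\quad\text{and}\quad b\bigl((\gamma,\eta),(g,\chi)\bigr)=\chi(\gamma)\eta(g).
$$
Then $b$ is a non-degenerate symmetric bicharacter of $A$, and
\begin{equation}\label{E:Q}
Q(\lambda\mu)=Q(\lambda)Q(\mu)b(\lambda,\mu),\qquad Q(\lambda^n)=Q(\lambda)^{n^2},\qquad b(\lambda,\lambda)=Q(\lambda)^2
\end{equation}
for all $\lambda,\mu\in A$ and $n\in\Z$.

\subsection{Diagonal Hopf algebras}\label{SS:diagonal}
Let $R=\bigoplus_{n\geq 0}R(n)$ be a finite dimensional graded Hopf algebra in $\YD(\kk\Gamma)$ with $R(0)=\kk$, generated as an algebra by $R(1)$. We call its bosonization $H=R\#\kk\Gamma$ a \emph{diagonal Hopf algebra}. It is pointed with group of grouplike elements $\Gamma$, and it is free as a left module over the local algebra $R$. There are a basis $x_1,\dots,x_r$ of $R(1)$ and weights $\alpha_i=(g_i,\chi_i)$ such that, for all $g\in\Gamma$,
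$$
gx_i=\chi_i(g)x_ig,\qquad \Delta(x_i)=x_i\otimes 1+g_i\otimes x_i,\qquad S(x_i)=-g_i^{-1}x_i .
$$
Set $q_i=Q(\alpha_i)$ and let $N_i$ be the order of this root of unity. The component of $\Delta(x_i^n)$ of bidegree $(n-1,1)$ is $(1+q_i+\dots+q_i^{n-1})\,x_i^{n-1}g_i\otimes x_i$. By induction,
\begin{equation}\label{E:nonzero}
x_i^n\neq0\quad\text{for }0\leq n<N_i .
\end{equation}
The same formula shows that $q_i\neq1$, since $x_i$ is nilpotent.

We say that $H$ is \emph{tight} if $\alpha_i^{N_i}=1$ for all $i$. For instance, the Taft algebras are tight.

\begin{example}\label{E:qls}
Let $\alpha_i=(g_i,\chi_i)$, $1\leq i\leq r$, be weights such that $q_i=Q(\alpha_i)\neq1$ for all $i$ and $b(\alpha_i,\alpha_j)=1$ for all $i\neq j$. By \cite[Section 3]{AS}, there is a diagonal Hopf algebra with these weights for which $R$ is presented by the relations
$$
x_i^{N_i}=0,\qquad x_ix_j=\chi_j(g_i)\,x_jx_i\quad(i\neq j).
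$$
The algebra $R$ is a Nichols algebra, with basis the monomials $x_1^{n_1}\cdots x_r^{n_r}$ where $0\leq n_i<N_i$. We call $H=R\#\kk\Gamma$ a \emph{bosonized quantum linear space}. Its dimension is $|\Gamma|N_1\cdots N_r$.
\end{example}

\subsection{Pivotal and regular weights}
Let $H$ be a diagonal Hopf algebra. A weight $\lambda$ is
\begin{itemize}
\item \emph{pivotal} if $b(\lambda,\alpha_i)=q_i$ for all $i$;
\item \emph{regular} if, for each $i$, either $b(\lambda,\alpha_i)=q_i$ or $b(\lambda,\alpha_i)^{N_i}\neq1$.
\end{itemize}
When $H$ is tight, we have $b(\lambda,\alpha_i)^{N_i}=b(\lambda,\alpha_i^{N_i})=1$, and so the two notions coincide. The first term is justified by the following form of the criterion in \cite{KR,H}.

\begin{lemma}\label{L:pivotal}
The double $D(H)$ is pivotal if and only if there is a pivotal weight.
\end{lemma}
\begin{proof}
Since the $x_i$ are nilpotent, the characters of $H$ are the characters of $\Gamma$ extended by zero in positive degrees. By \cite{R}, the grouplike elements of $D(H)$ are the products of an element of $\Gamma$ and such a character. Conjugation by them preserves $H$, and the resulting automorphisms of $H$ are the maps
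$$
\phi_\lambda(h)=\eta^{-1}(h_{(1)})\,\gamma^{-1}h_{(2)}\gamma\;\eta(h_{(3)}),\qquad \lambda=(\gamma,\eta)\in A .
$$
Both $\phi_\lambda$ and $S^2$ fix $\Gamma$. Moreover $\phi_\lambda(x_i)=b(\lambda,\alpha_i)^{-1}x_i$ and $S^2(x_i)=q_i^{-1}x_i$. Thus $\phi_\lambda=S^2$ if and only if $\lambda$ is pivotal.

It remains to check that a grouplike element $G\in D(H)$ which implements $S^2$ on $H$ also implements it on $H^*$. The universal $R$-matrix is $\sum_j h_j\otimes h^j$, where $\{h_j\}$ and $\{h^j\}$ are dual bases of $H$ and $H^*$. It commutes with $G\otimes G$ and is fixed by $S^2\otimes S^2$. Hence
$$
\sum_jS^2(h_j)\otimes Gh^jG^{-1}=\sum_jS^2(h_j)\otimes S^2(h^j),
$$
and so $Gh^jG^{-1}=S^2(h^j)$ for all $j$.
\end{proof}

Let $M\in\YD(H)$. A nonzero vector $m\in M$ is \emph{singular of weight} $(\gamma,\eta)$ if
$$
\delta(m)=\gamma\otimes m\quad\text{and}\quad gm=\eta(g)m\quad\text{for all }g\in\Gamma .
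$$
Every nonzero $M$ has a singular vector. Indeed, since $H$ is pointed, the space $\{m\in M\mid\delta(m)=\gamma\otimes m\}$ is nonzero for some $\gamma\in\Gamma$. It is stable under $\Gamma$ by \eqref{E:YD}, and so contains an eigenvector of $\Gamma$. Also by \eqref{E:YD}, if $m$ is singular, then $Hm=Rm$ is a Yetter--Drinfeld submodule of $M$.

\begin{lemma}\label{L:regular}
The weight of a singular vector of a simple projective object of $\YD(H)$ is regular.
\end{lemma}
The proof of Lemma~\ref{L:regular} is given in Section~\ref{SS:proof-regular}.

\subsection{Main results}
For tight Hopf algebras, the hypothesis of Theorem~\ref{T:GR} is necessary:

\begin{theorem}\label{T:tight}
For a tight diagonal Hopf algebra $H$, the following are equivalent:
\begin{enumerate}
\item[(a)] $D(H)$ has a simple projective module;
\item[(b)] there is a pivotal weight;
\item[(c)] $D(H)$ is pivotal.
\end{enumerate}
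\end{theorem}
\begin{proof}
Since regular weights are pivotal, Lemma~\ref{L:regular} shows that (a) implies (b). Lemma~\ref{L:pivotal} shows that (b) implies (c), and Theorem~\ref{T:GR} that (c) implies (a).
\end{proof}

We now define the counterexample. Let $\Gamma=\langle a\rangle\times\langle c\rangle\cong\Z/2\times\Z/4$, and define $\varepsilon,\omega\in\widehat\Gamma$ by
$$
\varepsilon(a)=-1,\quad\varepsilon(c)=1,\qquad\omega(a)=1,\quad\omega(c)=\mathbf{i}.
$$
Consider the weights
$$
\alpha_1=(a,\varepsilon),\qquad\alpha_2=(ac^2,\varepsilon\omega^2),\qquad\alpha_3=(c,\omega).
$$
Then $q_1=q_2=-1$ and $q_3=\mathbf{i}$, while
$$
b(\alpha_1,\alpha_2)=(-1)(-1)=1,\qquad b(\alpha_1,\alpha_3)=1,\qquad b(\alpha_2,\alpha_3)=(-1)(-1)=1 .
$$
Denote by $H_{128}$ the associated bosonized quantum linear space. Its subalgebra $R$ has relations
$$
x_1^2=x_2^2=x_3^4=0,\qquad x_1x_2=-x_2x_1,\qquad x_1x_3=x_3x_1,\qquad x_2x_3=-x_3x_2,
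$$
and $\dim H_{128}=8\cdot2\cdot2\cdot4=128$.

\begin{theorem}\label{T:main}
The factorizable Hopf algebra $D(H_{128})$ has no simple projective module.
\end{theorem}
\begin{proof}
Since $\alpha_1^2=\alpha_2^2=\alpha_3^4=1$, the Hopf algebra $H_{128}$ is tight. By Lemma~\ref{L:regular}, a simple projective module would give a pivotal weight $\lambda$. But $\alpha_1\alpha_2\alpha_3^2=(a^2c^4,\varepsilon^2\omega^4)=1$, and so we would have
$$
1=b(\lambda,\alpha_1\alpha_2\alpha_3^2)=q_1q_2q_3^2=-1 . \qedhere
$$
\end{proof}

Thus pivotality cannot be dropped from Theorem~\ref{T:GR}, and the parity condition of Theorem~\ref{T:EGNO} cannot be replaced by factorizability.

The \emph{complexity} of a module with minimal projective resolution $P_\bullet$ is the least integer $d\geq0$ (or $\infty$) such that $\dim P_n=O(n^{d-1})$.

\begin{corollary}\label{C:complexity}
For every $d\geq1$, all simple modules over $D(H_{128}^{\otimes d})$ have complexity at least $d$.
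\end{corollary}
\begin{proof}
This double is isomorphic to $D(H_{128})^{\otimes d}$. A simple module over it is an outer tensor product of $d$ simple $D(H_{128})$-modules, and its minimal projective resolution $P_\bullet$ is the tensor product of theirs. Since $D(H_{128})$ is self-injective, Theorem~\ref{T:main} shows that each of these $d$ resolutions is nonzero in every degree. Hence $\dim P_n\geq\binom{n+d-1}{d-1}$.
\end{proof}

\subsection{Proof of Lemma~\ref*{L:regular}}\label{SS:proof-regular}
We begin with a rank one computation, stated in the generality needed in Section~\ref{S:qls}. Fix an index $i$ and drop it from the notation $x_i,g_i,\chi_i,\alpha_i,q_i,N_i$. Recall that the Gaussian binomial coefficients satisfy
\begin{equation}\label{E:pascal}
\binom{n+1}{k+1}_{\!q}=\binom{n}{k}_{\!q}+q^{k+1}\binom{n}{k+1}_{\!q}=q^{n-k}\binom{n}{k}_{\!q}+\binom{n}{k+1}_{\!q}.
\end{equation}

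\begin{lemma}\label{L:rankone}
Let $\pi\colon H\to H'$ be an algebra homomorphism, let $M\in\YD(H)$, and set $\delta_\pi=(\pi\otimes\id)\delta$. Let $\lambda=(\gamma,\eta)$ be a weight and set $t=b(\lambda,\alpha)$. Let $v\in M$ be a vector on which $\Gamma$ acts by $\eta$ and such that $\delta_\pi(v)=\pi(\gamma)\otimes v$. Then for all $n\geq0$,
$$
\delta_\pi(x^nv)=\sum_{k=0}^na_{n,k}\;\pi(x^kg^{n-k}\gamma)\otimes x^{n-k}v,
\quad\text{where}\quad
a_{n,k}=\binom{n}{k}_{\!q}\prod_{j=n-k}^{n-1}(1-tq^j).
$$
\end{lemma}
\begin{proof}
We argue by induction on $n$, the case $n=0$ being the hypothesis. By \eqref{E:YD}, for any $w\in M$, the tensor $\delta(xw)$ is obtained from $\delta(w)$ by applying the linear map
$$
y\otimes z\longmapsto xy\otimes z+gy\otimes xz-gyg^{-1}x\otimes gz .
$$
This map acts on the first factor by multiplications, and so is compatible with $\pi$. For $y=x^kg^{n-k}\gamma$ and $z=x^{n-k}v$, we have
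$$
gyg^{-1}=q^ky,\qquad yx=q^{n-k}\chi(\gamma)\,xy,\qquad gz=q^{n-k}\eta(g)\,z .
$$
The image of $y\otimes z$ is therefore
$$
(1-tq^{2n-k})\,x^{k+1}g^{n-k}\gamma\otimes x^{n-k}v+q^k\,x^kg^{n+1-k}\gamma\otimes x^{n+1-k}v .
$$
Since $a_{n+1,0}=a_{n,0}=1$, it remains to check that
$$
a_{n+1,k+1}=(1-tq^{2n-k})\,a_{n,k}+q^{k+1}a_{n,k+1}\qquad(0\leq k\leq n),
$$
where $a_{n,n+1}=0$. The right hand side is the product of $\prod_{j=n-k}^{n-1}(1-tq^j)$ and
$$
(1-tq^{2n-k})\binom{n}{k}_{\!q}+(q^{k+1}-tq^{n})\binom{n}{k+1}_{\!q}=(1-tq^n)\binom{n+1}{k+1}_{\!q},
$$
where we used both identities \eqref{E:pascal}. This product is $a_{n+1,k+1}$.
\end{proof}

We now prove Lemma~\ref{L:regular}. Let $M\in\YD(H)$ be simple and projective, and let $m\in M$ be singular of weight $\lambda=(\gamma,\eta)$. Simplicity gives $M=Rm$. Since $M$ is projective over $H$ and $H$ is free over $R$, the module $M$ is projective over the local algebra $R$, hence free. Consequently the surjection $R\to M$, $y\mapsto ym$, is bijective.

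Assume that $\lambda$ is not regular. Then, for some index $i$, the scalar $t=b(\lambda,\alpha)$ is an $N$-th root of unity different from $q$. Thus $t=q^{1-n}$ with $1\leq n\leq N-1$. By \eqref{E:nonzero}, the vector $x^nm$ is nonzero. For $k\geq1$, the coefficient $a_{n,k}$ contains the factor $1-tq^{n-1}=0$. Lemma~\ref{L:rankone} with $\pi=\id$ then gives
$$
\delta(x^nm)=g^n\gamma\otimes x^nm .
$$
Since $x^nm$ is also an eigenvector of $\Gamma$, it is singular. Hence $Rx^nm$ is a nonzero Yetter--Drinfeld submodule of $M$. It is contained in $\bigoplus_{j\geq1}R(j)m$, and so is proper. This contradicts the simplicity of $M$. \qed

\section{Quantum linear spaces}\label{S:qls}
In this section, we consider arbitrary bosonized quantum linear spaces (see Example~\ref{E:qls}) and determine the dimensions in which counterexamples occur.

\subsection{The existence criterion}
For this family, Lemma~\ref{L:regular} has a converse. We use the following theorem of Vay \cite{V}: over the double of the bosonization of a finite dimensional Nichols algebra $R$ by a finite group, a simple Verma module is projective. When the group is abelian, every simple module is a quotient of a Verma module of dimension $\dim R$. So the theorem says that every simple module of dimension $\dim R$ is projective.

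\begin{lemma}\label{L:criterion}
The double of a bosonized quantum linear space $H$ has a simple projective module if and only if there is a regular weight.
\end{lemma}
\begin{proof}
One direction is Lemma~\ref{L:regular}. Conversely, let $\lambda=(\gamma,\eta)$ be regular. Consider the induced module $M=H\otimes_{\kk\Gamma}\kk_\eta$ and its generator $m=1\otimes1$. The formula $\delta(hm)=h_{(1)}\gamma S(h_{(3)})\otimes h_{(2)}m$ is well defined because $\Gamma$ is abelian, and it makes $M$ a Yetter--Drinfeld module. The vectors $m_{\mathbf n}=x_1^{n_1}\cdots x_r^{n_r}m$ with $0\leq n_i<N_i$ form a basis of $M$. By Vay's theorem, it is enough to show that $M$ is simple.

Let $\pi_i$ be the projection of $H$ onto its quotient by the ideal generated by the $x_j$ with $j\neq i$. This quotient has basis $\{x_i^kg\mid 0\leq k<N_i,\ g\in\Gamma\}$. Define a linear form $\xi_i$ on it by $\xi_i(x_i^kg)=\delta_{k,1}$, and set
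$$
\partial_i=(\xi_i\otimes\id)\,\delta_{\pi_i}\colon M\to M .
$$
Up to a nonzero scalar, $m_{\mathbf n}=x_i^{n_i}v$ where $v=\bigl(\prod_{j\neq i}x_j^{n_j}\bigr)m$. For $j\neq i$ and $w\in M$, Equation~\eqref{E:YD} gives $\delta_{\pi_i}(x_jw)=(g_j\otimes x_j)\,\delta_{\pi_i}(w)$. Hence $v$ satisfies the hypotheses of Lemma~\ref{L:rankone} for $\pi_i$ and the weight $\lambda'=\lambda\prod_{j\neq i}\alpha_j^{n_j}$. Since $b(\alpha_j,\alpha_i)=1$ for $j\neq i$, we have $b(\lambda',\alpha_i)=b(\lambda,\alpha_i)$.

It follows that $\partial_im_{\mathbf n}=0$ if $n_i=0$. If $n_i\geq1$, then up to a nonzero scalar,
$$
\partial_im_{\mathbf n}=(1+q_i+\dots+q_i^{n_i-1})\bigl(1-b(\lambda,\alpha_i)q_i^{n_i-1}\bigr)\,m_{\mathbf n-\mathbf e_i},
$$
where $\mathbf e_i$ is the $i$-th standard vector. The first factor is nonzero because $n_i<N_i$, and the second because $\lambda$ is regular. Thus $\bigcap_i\ker\partial_i=\kk m$. Every nonzero submodule of $M$ contains a singular vector, and singular vectors are killed by all the $\partial_i$. So such a submodule contains $m$ and equals $M$.
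\end{proof}

\begin{example}\label{E:plane}
Tightness is needed in Theorem~\ref{T:tight}. Let $\Gamma=\langle g\rangle\cong\Z/8$ and let $\chi$ generate $\widehat\Gamma$. The weights $\alpha_1=(g,\chi)$ and $\alpha_2=(g^2,\chi^{-2})$ define a bosonized quantum plane of the kind studied in \cite{HK,H}, with $N_1=8$ and $N_2=2$. Since $\alpha_1^4\alpha_2^2=1$ and $q_1^4q_2^2=-1$, there is no pivotal weight. However $\lambda=(g,1)$ is regular, because $b(\lambda,\alpha_1)=q_1$ and $b(\lambda,\alpha_2)^2=-1$. The double is therefore not pivotal but has a simple projective module.
\end{example}

\subsection{Dimensions of counterexamples}
The next theorem shows that $H_{128}$ is minimal in its family, even with respect to divisibility.

\begin{theorem}\label{T:128}
Let $n$ be a positive integer. There is a bosonized quantum linear space of dimension $n$ whose double has no simple projective module if and only if $128$ divides $n$.
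\end{theorem}
The proof of Theorem~\ref{T:128} occupies Section~\ref{SS:proof-128}.

\subsection{Proof of Theorem~\ref*{T:128}}\label{SS:proof-128}
A family of weights $\{\beta_i\}$ is \emph{orthogonal} if $b(\beta_i,\beta_j)=1$ for $i\neq j$. It is \emph{obstructed} if there is no weight $\lambda$ such that $b(\lambda,\beta_i)=Q(\beta_i)$ for all $i$.

\begin{lemma}\label{L:odd}
Let $\{\beta_i\}$ be an obstructed orthogonal family and set $p_i=Q(\beta_i)$. Then there is a relation $\prod_i\beta_i^{n_i}=1$ such that $p_i^{n_i}=\pm1$ for all $i$ and the set $I=\{i\mid p_i^{n_i}=-1\}$ has odd cardinality. In particular $|\Gamma|$ is even.
\end{lemma}
\begin{proof}
Characters of subgroups of $A$ extend to $A$, and every character of $A$ has the form $b(\lambda,-)$. So the assignment $\beta_i\mapsto p_i$ does not extend to a character of the subgroup generated by the $\beta_i$. Hence there is a relation $\prod_i\beta_i^{n_i}=1$ with $\prod_ip_i^{n_i}\neq1$. Pairing it with $\beta_i$ and using \eqref{E:Q} gives $p_i^{2n_i}=1$. Therefore $(-1)^{|I|}=\prod_ip_i^{n_i}=-1$. The last claim holds because the order of $p_i$ divides $|\Gamma|$.
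\end{proof}

\begin{lemma}\label{L:two}
Assume that $\Gamma$ is a $2$-group. Let $\{\beta_i\}$ be an obstructed orthogonal family such that each $p_i=Q(\beta_i)$ has order $M_i\geq2$. Then $|\Gamma|\prod_iM_i\geq128$.
\end{lemma}
\begin{proof}
Each $M_i$ divides the exponent of $\Gamma$, and so is a power of 2. Take $n_i$ and $I$ as in Lemma~\ref{L:odd}. If $i\notin I$, then $M_i$ divides $n_i$. If $i\in I$, then $n_i$ is an odd multiple of $M_i/2$. Set $I_M=\{i\in I\mid M_i=M\}$. By \eqref{E:Q} and orthogonality,
$$
1=Q\Bigl(\prod_i\beta_i^{n_i}\Bigr)=\prod_i(p_i^{n_i})^{n_i}=(-1)^{|I_2|}.
$$
Thus $|I_2|$ is even. Since $|I|$ is odd, there is an index $j$ with $M_j\geq4$.

\smallskip\noindent\textbf{Case $I_2\neq\emptyset$.} Here $|I_2|\geq2$, so that $\prod_iM_i\geq16$. It is enough to show that $|\Gamma|\geq8$. Otherwise $\Gamma\cong\Z/4$, $M_j=4$, and $\beta_j=(g,\chi)$ where $g$ and $\chi$ generate $\Gamma$ and $\widehat\Gamma$. The weights orthogonal to $\beta_j$ are then the $(g^s,\chi^{-s})$ with $s\in\Z$. On these $Q$ takes the values $p_j^{-s^2}\in\{1,p_j^{-1}\}$. This is impossible, since $p_i=-1$ for $i\in I_2$.

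\smallskip\noindent\textbf{Case $I_2=\emptyset$.} Now all the $n_i$ are even. The weight $\beta=\prod_i\beta_i^{n_i/2}$ satisfies $\beta^2=1$. Writing $\beta=(\gamma,\eta)$, we get $Q(\beta)^2=\eta(\gamma^2)=1$. Hence
$$
1=Q(\beta)^2=\prod_i(p_i^{n_i})^{n_i/2}=(-1)^{|I_4|}.
$$
Thus $|I_4|$ is also even, and some $M_k$ is at least 8. In particular $|\Gamma|\geq8$. A family consisting of a single weight $(g,\chi)$ is never obstructed, as one sees by taking $\lambda=(g,1)$. So there is at least one index besides $k$, and $|\Gamma|\prod_iM_i\geq8\cdot8\cdot2=128$.
\end{proof}

We now prove the theorem. Suppose first that $n=128d$. Replace the group $\Gamma$ in the definition of $H_{128}$ by $\Gamma\times\Z/d$, extending $\varepsilon$ and $\omega$ trivially. The resulting Hopf algebra has dimension $n$, and the proof of Theorem~\ref{T:main} applies to it unchanged.

Conversely, let $H$ be a bosonized quantum linear space whose dimension is not divisible by 128. Write $\Gamma=\Gamma'\times\Gamma''$, where $\Gamma'$ is a 2-group and $\Gamma''$ has odd order. Then $A=A'\times A''$, and $Q$ and $b$ factor accordingly. Write $\alpha_i=\alpha_i'\alpha_i''$. The families $\{\alpha_i'\}$ and $\{\alpha_i''\}$ are orthogonal, and the order of $Q(\alpha_i')$ is the largest power of 2 dividing $N_i$.

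By Lemma~\ref{L:odd}, there is $\lambda''\in A''$ with $b(\lambda'',\alpha_i'')=Q(\alpha_i'')$ for all $i$. Next consider the family $\{\alpha_i'\mid N_i\text{ even}\}$ in $A'$. For it, the product appearing in Lemma~\ref{L:two} is the largest power of 2 dividing $\dim H$, which is less than 128. So there is $\lambda'\in A'$ with $b(\lambda',\alpha_i')=Q(\alpha_i')$ whenever $N_i$ is even.

Set $\lambda=\lambda'\lambda''$. If $N_i$ is even, then $b(\lambda,\alpha_i)=q_i$. If $N_i$ is odd, then $b(\lambda,\alpha_i)=q_iu_i$, where the order of $u_i=b(\lambda',\alpha_i')$ is a power of 2. In the latter case, either $u_i=1$ or $b(\lambda,\alpha_i)^{N_i}=u_i^{N_i}\neq1$. Hence $\lambda$ is regular, and $D(H)$ has a simple projective module by Lemma~\ref{L:criterion}. \qed

\section{A category of dimension 32}\label{S:32}
Throughout this section, $T$ is the Taft algebra of dimension 16. It is the bosonized quantum linear space with $\Gamma=\langle c\rangle\cong\Z/4$ and the single weight $\alpha=(c,\omega)$, where $\omega(c)=\mathbf{i}$. The category $\zz=\YD(T)$ does have simple projective objects. We discard them by passing to a centralizer.

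\subsection{Construction}
The weight $\mu=(c,\omega^{-1})$ satisfies $b(\mu,\alpha)=1$. By the case $n=1$ of the computation in Lemma~\ref{L:rankone}, there is then a one dimensional object $J\in\zz$ on which the skew-primitive generator acts by zero and which is spanned by a singular vector of weight $\mu$. We have
$$
\mu^4=1,\qquad\mu^2=\alpha^2,\qquad b(\mu,\mu)=-1,\qquad Q(\mu^2)=1 .
$$
Let $M\in\zz$ be simple, with a singular vector $m$ of weight $\lambda$. The monodromy of $J$ and $M$ is a scalar because $J\otimes M$ is simple. Evaluating it on $J\otimes m$ gives
\begin{equation}\label{E:monodromy}
c_{M,J}\,c_{J,M}=b(\lambda,\mu)\,\id .
\end{equation}

Let $\pp\subset\zz$ be the tensor subcategory of direct sums of powers of $J$, and set $\bb=\pp'$. By \eqref{E:centralizer}, we have $\FPdim(\bb)=256/4=64$, and the M\"uger center of $\bb$ is $\pp'\cap\pp''=\pp'\cap\pp$. By \eqref{E:monodromy}, its simple objects are the unit and $J^{\otimes2}$. The self-braiding of $J^{\otimes2}$ is $Q(\mu^2)=1$, so this M\"uger center is the Tannakian category $\mathrm{Rep}(\Z/2)$.

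If a braided finite tensor category has Tannakian M\"uger center $\mathrm{Rep}(G)$, then it is the $G$-equivariantization of a factorizable finite tensor category, namely of its de-equivariantization (see \cite[Section 4.3 and Theorem~7.5]{NP}). Denote by $\ee$ the de-equivariantization of $\bb$, so that $\bb\simeq\ee^{\Z/2}$.

\begin{theorem}\label{T:32}
The category $\ee$ is a factorizable finite tensor category of Frobenius--Perron dimension $32$ with no simple projective object.
\end{theorem}

\subsection{Proof of Theorem~\ref*{T:32}}
We know that $\ee$ is factorizable and that $\FPdim(\ee)=\FPdim(\bb)/2=32$.

We first show that $\bb$ has no simple projective object. Since $J$ is invertible, the monodromy with $J$ defines a natural automorphism of the identity functor of $\zz$. Its fourth power is given by the monodromy with $J^{\otimes4}$, and so is the identity. Hence $\zz$ is, as an abelian category, the direct sum of four subcategories indexed by the eigenvalues of this automorphism. The summand for the eigenvalue 1 is $\bb$.

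A simple projective object $M$ of $\bb$ is therefore simple and projective in $\zz$. Let $\lambda$ be the weight of a singular vector of $M$. Since $T$ is tight, Lemma~\ref{L:regular} gives $b(\lambda,\alpha)=\mathbf{i}$. On the other hand, \eqref{E:monodromy} gives $b(\lambda,\mu)=1$. As $\mu^2=\alpha^2$, we obtain the contradiction
$$
1=b(\lambda,\mu)^2=b(\lambda,\alpha)^2=-1 .
$$

We conclude by the descent argument used in the proof of \cite[Theorem 5.3]{EGNO2}. Suppose that $X\in\ee$ is simple and projective, and let $s$ generate $\Z/2$. Let $V$ be a simple quotient of the object of $\bb\simeq\ee^{\Z/2}$ induced from $X$. The underlying object of $V$ is a quotient of the semisimple projective object $X\oplus s(X)$, and so is projective in $\ee$. Then the functor $\operatorname{Hom}_\bb(V,-)=\operatorname{Hom}_\ee(V,-)^{\Z/2}$ is exact. Thus $V$ is a simple projective object of $\bb$, which is impossible. \qed

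\end{document}
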